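# A short proof of enhanced binding in the $N$-particle Nelson model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hiroshima and Sasaki proved that $N$ particles coupled to a massless scalar field have a ground state if an effective Schrödinger operator has an isolated ground state and a scaling parameter is large. We give a short, self-contained proof. An elementary computation with exponential vectors shows that the heat semigroup is dominated by its vacuum matrix elements, with a constant independent of time. The theorem then follows from the spectral theorem and one trial state. No existence theorem for ground states is quoted, and the regularity assumptions on the cutoff functions are not needed.

## 1. The theorem

Let $\mathcal F$ be the boson Fock space over $L^2(\mathbb R^d)$, with vacuum $\Omega$ and field energy $H_{\rm f}=d\Gamma(\omega)$, where $\omega(k)=|k|$. Inner products are antilinear in the first argument, and $a(g)$ is the adjoint of $a^*(g)$. On
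$$L^2(\mathbb R^{dN})\otimes\mathcal F=L^2(\mathbb R^{dN};\mathcal F)$$
we consider the Hamiltonian of [HS1],
$$
H=H(\kappa)=H_{\rm p}+\kappa^2H_{\rm f}+\kappa\big(a^*(g_x)+a(g_x)\big),
$$
where
$$
H_{\rm p}=\sum_{j=1}^N\Big(-\frac{\Delta_j}{2m_j}+V_j(x_j)\Big),\qquad
g_x(k)=\frac1{\sqrt2}\sum_{j=1}^N\alpha_j\hat\lambda_j(-k)e^{-ik\cdot x_j}.
$$
Here $\kappa>0$, $m_j>0$ and $\alpha=(\alpha_1,\dots,\alpha_N)\in\mathbb R^N$. A *ground state* is an eigenvector with eigenvalue $E=\inf\sigma(H)$. We assume throughout:

**(A)** For each $j$, we have $\hat\lambda_j(-k)=\overline{\hat\lambda_j(k)}$ and $\hat\lambda_j,\ \hat\lambda_j/\omega\in L^2(\mathbb R^d)$. Each $V_j$ is real and infinitesimally bounded with respect to $-\Delta$.

This is weaker than the hypotheses of [HS1]. Their condition (V2), that $V_j(1-\Delta)^{-1}$ is compact, implies the infinitesimal bound. Their conditions (L)(ii)–(iv), on the support and derivatives of $\hat\lambda_j$, are dropped.

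The effective Hamiltonian of [HS1] is
$$
H_{\rm eff}(\alpha)=H_{\rm p}-\frac14\sum_{i\ne j}\alpha_i\alpha_j\int\frac{\hat\lambda_i(-k)\hat\lambda_j(k)}{\omega(k)}e^{-ik\cdot(x_i-x_j)}\,dk ,\tag{1}
$$
and their binding hypothesis is:

**(V1)** There is $\alpha_c>0$ such that $\inf\sigma(H_{\rm eff}(\alpha))\in\sigma_{\rm disc}(H_{\rm eff}(\alpha))$ whenever $|\alpha_j|>\alpha_c$ for all $j$.

**Theorem 1** (the main theorem of [HS1], Theorem 2.2 there). *Assume (A) and (V1). For every sufficiently large $\kappa$ there is $\alpha_c(\kappa)\in(\alpha_c,\infty]$ such that $H(\kappa)$ has a ground state whenever $\alpha_c<|\alpha_j|<\alpha_c(\kappa)$ for all $j$. Moreover, one can take $\alpha_c(\kappa)\to\infty$ as $\kappa\to\infty$.*

We deduce it from a quantitative statement. Define a Schrödinger operator $h$, which does not depend on $\kappa$, and its gap $\gamma$ by
$$
h=H_{\rm p}-\|g_x/\sqrt\omega\|^2,\qquad \mathcal E=\inf\sigma(h),\qquad \Sigma=\inf\sigma_{\rm ess}(h),\qquad \gamma(\alpha)=\Sigma-\mathcal E .
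$$

**Theorem 2.** *Assume (A). Then $H(\kappa)$ has a ground state whenever*
$$
\gamma(\alpha)>\sum_{j=1}^N\frac{\alpha_j^2\|\hat\lambda_j\|^2}{4m_j\kappa^2}.\tag{2}
$$

## 2. Earlier proofs, and what is new

**The compactness route.** The proof in [HS1] uses a dressing transformation, a diamagnetic-type inequality for cluster Hamiltonians, and an HVZ theorem. These verify the binding condition of Griesemer, Lieb and Loss [GLL]. The hardest step, that the binding condition produces a ground state, is quoted from [GLL] and Sasaki [Sa]. It requires ground states of massive approximations, spatial decay, boson number and derivative bounds, and the Rellich–Kondrachov theorem. See also the lecture notes [HSSS].

Later work on this route also relies on approximation and compactness. The relativistic sequel [HS2] combines [GLL] with Gérard's method [G], using uniform exponential decay of infrared-regularized ground states. Hiroshima and Matte [HM] prove the binding criterion for one particle without smoothness assumptions or an ultraviolet cutoff, through a chain of compactness arguments.

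**The semigroup route.** The closest method to ours is Spohn's [Sp]. It bounds from below the overlap of a fixed vector with its normalized heat evolution. It uses the Feynman–Kac–Nelson formula, positivity in the Schrödinger representation of the field, and estimates on path measures. It treats one particle, with a confining potential or small coupling.

Betz, Schmidt and Sellke [BSS] combine this route with the Gaussian correlation inequality to prove one-particle enhanced binding under monotonicity assumptions. Hinrichs and Polzer [HP] give related semigroup criteria, with applications to the spin–boson model.

**What is new.** Our proof rests on the inequality
$$
\|e^{-tH}(u\otimes\phi)\|\le \mathrm{const}\cdot\|\phi\|\,\big\|e^{-tH}(|u|\otimes\Omega)\big\|,
$$
with a constant independent of $t>0$, $u\in L^2(\mathbb R^{dN})$ and $\phi\in\mathcal F$. Uniformity in $\phi$ turns strong convergence into norm convergence in the field variables, so no compactness in Fock space is needed. To my knowledge, this argument and the algebraic proof of the inequality are new.

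The proof uses no boson mass or infrared approximation, no pull-through formula, no decay or derivative estimate, and no HVZ theorem. It also uses no path measure and no Perron–Frobenius theory for the field. It still reaches inequality (2), the sufficient condition at which the proof in [HS1] arrives.

Three ideas are borrowed.

- Using the semigroup, with infrared regularity supplying time-independent bounds, goes back to [Sp].
- Formula (5) below is a discrete form of known Feynman–Kac integrands; see [MM].
- Completing the square and the trial state of Step 5 are the standard dressing idea, also used in [HS1].

## 3. Textbook facts

Besides the spectral theorem and the min–max principle, we use the following facts; see [P, §§19–20] and [RS].

**(F1) Exponential vectors.** The vectors $\varepsilon(\eta)=\bigoplus_{n\ge0}\eta^{\otimes n}/\sqrt{n!}$, for $\eta\in L^2(\mathbb R^d)$, span a dense subspace of $\mathcal F$. They satisfy $\varepsilon(0)=\Omega$ and
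$$
\langle\varepsilon(\xi),\varepsilon(\eta)\rangle=e^{\langle\xi,\eta\rangle},\qquad
a(f)\varepsilon(\eta)=\langle f,\eta\rangle\varepsilon(\eta),\qquad
e^{-tH_{\rm f}}\varepsilon(\eta)=\varepsilon(e^{-t\omega}\eta).
$$
The map $\varepsilon$ is smooth, with derivative $a^*(f)\varepsilon(\eta)$ in the direction $f$. The vectors with $\omega\eta\in L^2$ span a core for $H_{\rm f}$. The Weyl operator, defined by
$$W(f)\varepsilon(\eta)=e^{-\|f\|^2/2-\langle f,\eta\rangle}\varepsilon(\eta+f),$$
is unitary, with inverse $W(-f)$.

**(F2) Self-adjointness.** The operator $a^*(g)+a(g)$ is infinitesimally $H_{\rm f}$-bounded, with constants controlled by $\|g\|$ and $\|g/\sqrt\omega\|$. By the Kato–Rellich theorem, $H$ is self-adjoint on $D(-\Delta)\cap D(H_{\rm f})$, and $h$ is self-adjoint on $D(-\Delta)$ with core $C_c^\infty$. Both are bounded below.

**(F3) Trotter's formula** [RS, Theorem VIII.31]. Suppose that $X$ and $Y$ are self-adjoint and bounded below, and that $X+Y$ is self-adjoint on $D(X)\cap D(Y)$. Then $(e^{-tX/n}e^{-tY/n})^n\to e^{-t(X+Y)}$ strongly.

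**(F4) Positivity.** The scalar Schrödinger semigroup $e^{-th}$ maps nonnegative functions to nonnegative functions. For bounded potentials this follows from (F3) and positivity of the heat kernel. The general case follows by truncating the potential.

## 4. Proof of Theorem 2

Call $f\in L^2(\mathbb R^d)$ *hermitian* if $f(-k)=\overline{f(k)}$. The inner product of two hermitian functions is real. Put
$$
w=\kappa^2\omega,\qquad q_t=e^{-tw},\qquad f_x=-\frac{g_x}{\kappa\omega},\qquad
\rho=\frac1{\sqrt2\,\kappa\omega}\sum_j|\alpha_j\hat\lambda_j|,\qquad C=e^{\|\rho\|^2}.
$$
By (A), both $\rho$ and $\omega\rho$ are in $L^2$. Each $f_x$ is hermitian and satisfies $|f_x|\le\rho$. By dominated convergence, $x\mapsto f_x$ is a $C^1$ map into $L^2$.

### Step 1. Completing the square

For $f\in L^2$ let
$$K(f)=W(f)\,\kappa^2H_{\rm f}\,W(-f)\ \ge 0 .$$
Applying the three factors of $e^{-tK(f)}=W(f)e^{-t\kappa^2H_{\rm f}}W(-f)$ in turn gives
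$$
e^{-tK(f)}\varepsilon(\eta)=e^{\langle(1-q_t)f,\;\eta-f\rangle}\,\varepsilon\big(q_t\eta+(1-q_t)f\big).\tag{3}
$$
If $wf\in L^2$, differentiate (3) at $t=0$ for $\eta$ with $w\eta\in L^2$. This gives
$$
K(f)=\kappa^2H_{\rm f}-a^*(wf)-a(wf)+\langle f,wf\rangle
$$
on a core for $H_{\rm f}$. By (F2) this is also a core for the right side, so the two self-adjoint operators coincide, with domain $D(H_{\rm f})$.

Let $(K\Psi)(x)=K(f_x)\Psi(x)$. The bounds in (F2) are uniform in $x$, so $D(K)=D(H_{\rm f})$. Since $wf_x=-\kappa g_x$ and $\langle f_x,wf_x\rangle=\|g_x/\sqrt\omega\|^2$, we obtain
$$
H=h+K\quad\text{on }D(h)\cap D(K),\qquad K\ge0.\tag{4}
$$

### Step 2. The vacuum controls the norm

**Lemma 3.** *For any $s>0$, $n\ge1$ and $y_1,\dots,y_n\in\mathbb R^{dN}$, the product $M=e^{-sK(f_{y_1})}\cdots e^{-sK(f_{y_n})}$ satisfies*
$$\|M\|\le C\,\langle\Omega,M\Omega\rangle .$$

*Proof.* For a bounded operator $M$ on $\mathcal F$, write $M=[c,t,F,G]$ if
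$$
M\varepsilon(\eta)=c\,e^{\langle G,\eta\rangle}\,\varepsilon(q_t\eta+F)\qquad\text{for all }\eta.\tag{5}
$$
These data determine $M$, and $c=\langle\Omega,M\Omega\rangle$. Call $M$ *admissible* if it has this form with
$$c>0,\qquad t>0,\qquad F,G\text{ hermitian},\qquad |F|,|G|\le(1-q_t)\rho .$$
By (3), each $e^{-sK(f_y)}$ is admissible. From (5) we read off
$$
[c,t,F,G]^*=[c,t,G,F]\qquad(c>0),
$$
$$
[c,s,F,G]\,[c',t,F',G']=\big[\,cc'e^{\langle G,F'\rangle},\ s+t,\ F+q_sF',\ G'+q_tG\,\big].
$$
The number $\langle G,F'\rangle$ is real, and
$$(1-q_s)+q_s(1-q_t)=1-q_{s+t}=(1-q_t)+q_t(1-q_s).$$
Hence adjoints and products of admissible operators are admissible.

In particular our product $M=[c,t,F,G]$ is admissible, and so is
$$
M^*M=\big[c^2e^{\|F\|^2},\,2t,\,J,\,J\big],\qquad J=G+q_tF .
$$
Thus $J=(1-q_{2t})f$ for a hermitian $f$ with $|f|\le\rho$. Comparing with (3) gives
$$
M^*M=c^2\,e^{\|F\|^2+\langle J,f\rangle}\,e^{-2tK(f)} .
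$$
Since $K(f)\ge0$ and $|F|,|J|,|f|\le\rho$, it follows that $\|M\|^2\le c^2e^{2\|\rho\|^2}$. ∎

### Step 3. The same bound for the full semigroup

**Lemma 4.** *For all $t>0$, $u\in L^2(\mathbb R^{dN})$ and $\phi\in\mathcal F$,*
$$
\|e^{-tH}(u\otimes\phi)\|^2\le C\,\|\phi\|^2\,\big\|e^{-tH}(|u|\otimes\Omega)\big\|^2 .
$$

*Proof.* We must show that $T=e^{-2tH}$ satisfies
$$
|\langle u\otimes\phi,\,T\,u\otimes\phi\rangle|\le C\,\|\phi\|^2\,\big\langle|u|\otimes\Omega,\,T\,|u|\otimes\Omega\big\rangle.\tag{6}
$$
The set of operators $T$ satisfying (6) is closed under finite sums and strong limits. It contains $L\otimes M$ whenever $L$ preserves positivity and $M$ is as in Lemma 3, because $|\langle u,Lu\rangle|\le\langle|u|,L|u|\rangle$.

Fix $n$ and put $s=2t/n$. Choose Borel maps $\pi_l:\mathbb R^{dN}\to\mathbb R^{dN}$, each with finitely many values, such that $\pi_l(x)\to x$ for every $x$. Set
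$$
B_l=\sum_{y\in\operatorname{ran}\pi_l}\mathbf 1_{\{\pi_l=y\}}\otimes e^{-sK(f_y)} .
$$
Multiplying out and using (F4), we see that $(e^{-sh}B_l)^n$ is a finite sum of operators $L\otimes M$ as above. So it satisfies (6).

By (3), the contractions $e^{-sK(f_x)}$ are strongly continuous in $x$. By dominated convergence, the contractions $B_l$ converge strongly to $e^{-sK}$. Hence $(e^{-sh}e^{-sK})^n$ satisfies (6). Now let $n\to\infty$, using (4) and (F3). ∎

### Step 4. If $E<\Sigma$, there is a ground state

Choose $b$ with $E<b<\Sigma$. The spectral subspace of $h$ for $(-\infty,b]$ is finite-dimensional. Let $u_1,\dots,u_r$ be an orthonormal basis of it, and put $P=\mathbf 1_{(-\infty,b]}(h)\otimes1$. By (4),
$$
H\ \ge\ h\ \ge\ b-(b-\mathcal E)P.\tag{7}
$$

Suppose that $E$ is not an eigenvalue of $H$. By the spectral theorem, $S_t=e^{-t(H-E)}\to0$ strongly as $t\to\infty$. For a unit vector $\Psi$ we have $P\Psi=\sum_i u_i\otimes\phi_i$ with $\|\phi_i\|\le1$. Lemma 4 therefore gives convergence in *norm*:
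$$
\|PS_t\|=\|S_tP\|\le\sqrt C\,\sum_{i=1}^r\big\|S_t(|u_i|\otimes\Omega)\big\|\longrightarrow0 .
$$

Take a unit vector $\Psi_t$ in the spectral subspace of $H$ for $[E,E+1/t]$. Then $\Psi_t=S_t\Phi_t$ with $\|\Phi_t\|\le e$, so $\|P\Psi_t\|\to0$. By (7),
$$
E+\frac1t\ \ge\ \langle\Psi_t,H\Psi_t\rangle\ \ge\ b-(b-\mathcal E)\|P\Psi_t\|^2\ \longrightarrow\ b .
$$
This contradicts $E<b$. So $E$ is an eigenvalue.

### Step 5. Condition (2) implies $E<\Sigma$

The unit vector $\chi_x=W(f_x)\Omega=e^{-\|f_x\|^2/2}\varepsilon(f_x)$ is $C^1$ in $x$, and $K(f_x)\chi_x=0$. Since $\langle f_x,f_y\rangle$ is real,
$$\langle\chi_x,\chi_y\rangle=e^{-\|f_x-f_y\|^2/2}.$$
Differentiate this once in $y$, and then also in $x$, and set $y=x$. This gives
$$
\langle\chi_x,\nabla_j\chi_x\rangle=0,\qquad
\|\nabla_j\chi_x\|^2=\|\nabla_jf_x\|^2=\frac{\alpha_j^2\|\hat\lambda_j\|^2}{2\kappa^2}.
$$

For a normalized $u\in C_c^\infty(\mathbb R^{dN})$, put $\Psi(x)=u(x)\chi_x$. Then $\Psi$ is a unit vector in $H^1(\mathbb R^{dN};\mathcal F)$, with $K\Psi=0$ and
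$$\|\nabla_j\Psi\|^2=\|\nabla_ju\|^2+\frac{\alpha_j^2\|\hat\lambda_j\|^2}{2\kappa^2}.$$
The operator sum (4) is self-adjoint, so it equals the form sum. Thus $\Psi$ lies in the form domain of $H$, and evaluating the form gives
$$
E\le\langle u,hu\rangle+\sum_{j=1}^N\frac{\alpha_j^2\|\hat\lambda_j\|^2}{4m_j\kappa^2}.
$$
Take the infimum over $u$. Under (2) we get $E<\mathcal E+\gamma(\alpha)=\Sigma$, and Step 4 proves Theorem 2. ∎

## 5. Proof of Theorem 1

Expanding $\|g_x/\sqrt\omega\|^2$ and comparing with (1) gives
$$
h=H_{\rm eff}(\sqrt2\,\alpha)-\frac12\sum_j\alpha_j^2\|\hat\lambda_j/\sqrt\omega\|^2.\tag{8}
$$
So (V1) implies $\gamma(\alpha)>0$ whenever $|\alpha_j|\ge\alpha_c$ for all $j$.

The bounded potential $\|g_x/\sqrt\omega\|^2$ depends continuously on $\alpha$ in the supremum norm. By the min–max principle, $\mathcal E$ and $\Sigma$ are continuous in $\alpha$. Hence, for each $A>\alpha_c$, there is a number $\gamma_A>0$ such that $\gamma\ge\gamma_A$ on the compact set
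$$\{\alpha:\ \alpha_c\le|\alpha_j|\le A\ \text{ for all }j\}.$$
Condition (2) holds on this whole set as soon as
$$
\kappa>\kappa_A:=A\Big(\sum_j\frac{\|\hat\lambda_j\|^2}{4m_j\gamma_A}\Big)^{1/2}.
$$

For $\kappa>\kappa_{2\alpha_c}$, define
$$\alpha_c(\kappa)=\sup\{A>\alpha_c:\ \kappa>\kappa_A\}.$$
Then $\alpha_c(\kappa)\ge2\alpha_c$, and $\alpha_c(\kappa)\to\infty$ as $\kappa\to\infty$. By Theorem 2, $H(\kappa)$ has a ground state whenever $\alpha_c<|\alpha_j|<\alpha_c(\kappa)$ for all $j$. ∎

**Remark on the factor $\sqrt2$ in (8).** Definition (1) has the coefficient $\frac14$ printed in the arXiv version of [HS1], and Theorem 1 is proved for that definition, with the same $\alpha_c$ as in (V1). Completing the square actually produces the coefficient $\frac12$, as in [HS2, Lemma 2.1].

If (V1) is read with $\frac12$, it says that $\gamma(\alpha)>0$ when all $|\alpha_j|>\alpha_c$. The proof above works on every compact set where $\gamma>0$. It then gives Theorem 1 with $\alpha_c$ replaced by any larger number, which is again a valid constant in (V1).

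In that reading, (2) is exactly the inequality from which [HS1] draws its conclusion, so Theorem 2 covers every pair $(\alpha,\kappa)$ that their argument reaches. Neither argument gives a single $\kappa$ up to a coupling at which the gap $\gamma$ closes.

## References

Statement numbers in [HS1] and [HS2] refer to the arXiv versions.

[BSS] V. Betz, T. Schmidt, M. Sellke, *Enhanced binding for a quantum particle coupled to scalar quantized field*, arXiv:2410.22569.

[G] C. Gérard, *On the existence of ground states for massless Pauli–Fierz Hamiltonians*, Ann. Henri Poincaré 1 (2000), 443–459.

[GLL] M. Griesemer, E. H. Lieb, M. Loss, *Ground states in non-relativistic quantum electrodynamics*, Invent. Math. 145 (2001), 557–595.

[HM] F. Hiroshima, O. Matte, *Ground states and associated path measures in the renormalized Nelson model*, arXiv:1903.12024.

[HP] B. Hinrichs, S. Polzer, *Wiener-type theorems for the Laplace transform. With applications to ground state problems*, arXiv:2511.02867.

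[HS1] F. Hiroshima, I. Sasaki, *Enhanced binding for N-particle system interacting with a scalar bose field I*, arXiv:math-ph/0609086; published in Math. Z. 259 (2008).

[HS2] F. Hiroshima, I. Sasaki, *Enhanced binding of an N-particle system interacting with a scalar field II. Relativistic version*, Publ. RIMS Kyoto Univ. 51 (2015), 655–690; arXiv:1202.2629.

[HSSS] F. Hiroshima, I. Sasaki, H. Spohn, A. Suzuki, *Enhanced Binding in Quantum Field Theory*, arXiv:1203.1136.

[MM] O. Matte, J. S. Møller, *Feynman–Kac formulas for the ultra-violet renormalized Nelson model*, arXiv:1701.02600.

[P] K. R. Parthasarathy, *An Introduction to Quantum Stochastic Calculus*, Birkhäuser, 1992.

[RS] M. Reed, B. Simon, *Methods of Modern Mathematical Physics*, vols. I, II and IV, Academic Press.

[Sa] I. Sasaki, *Ground state of the massless Nelson model in a non-Fock representation*, J. Math. Phys. 46 (2005), 102107.

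[Sp] H. Spohn, *Ground state of a quantum particle coupled to a scalar Bose field*, Lett. Math. Phys. 44 (1998), 9–16.
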